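\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem*{fproblem}{Formula Problem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{quottheorem}{Quotient Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Se}{\mathcal S}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IMM}{IMM}

\title{The Frobenius number has no closed formula}
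\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider formulas built from finitely many arithmetic operations, integer parts, greatest common divisors, modular inverses and case distinctions, possibly followed by algebraic operations such as radicals.

We prove that no such formula gives the Frobenius number of three or more generators, even up to a subpolynomial factor. Curtis proved the non-existence of exact polynomial formulas in 1990. We also show that there is no such formula for the Frobenius number of the quotients of $G(A,A+1)$, nor for that of the semigroup of a weighted homogeneous surface singularity in terms of its Seifert invariants. The proofs rest on the unconditional lower bounds for algebraic circuits of bounded depth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G(a_1,\dots,a_\nu)$ be the numerical semigroup generated by relatively prime positive integers $a_1,\dots,a_\nu$. The {\it Diophantine Frobenius problem} asks for its largest gap $f(a_1,\dots,a_\nu)$, the {\it Frobenius number}. For two generators the answer is $a_1a_2-a_1-a_2$.

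For more generators, formulas are known in many special cases, see \cite{RA}. They are rarely polynomials. The formula for arithmetic progressions contains an integer part, and the one for flat semigroups \cite{RCW} contains greatest common divisors. For three arbitrary generators there are fast algorithms \cite{Ro} and expressions involving modular inverses \cite{Tr}, but each of them contains an iteration or a search whose length grows with the input.

In the negative direction, Curtis \cite{Cu} proved that $f(a,b,c)$ is not given by any finite list of polynomials. This is the result usually quoted for the non-existence of a formula. It does not cover integer parts, greatest common divisors or modular inverses, and I know of no later result that does.

\subsection{}
L\'aszl\'o and N\'emethi \cite{LN} approached the problem through singularity theory. Consider a normal weighted homogeneous surface singularity whose link is a rational homology sphere. Its resolution graph $\Gamma$ is encoded by the Seifert invariants $(-b_0;(\alpha_i,\omega_i)_{i=1}^d)$, where $\omega_i/\alpha_i\in(0,1)$ are reduced fractions and $e:=-b_0+\sum_i\omega_i/\alpha_i<0$. The degrees of its homogeneous functions form the numerical semigroup
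\begin{equation}\label{eq:SG}
\Se_\Gamma=\Big\{\ell\in\Z_{\ge0}\ :\ b_0\ell-\sum_{i=1}^d\lceil\ell\omega_i/\alpha_i\rceil\ge0\Big\}.
\end{equation}
For $d\ge3$ and $b_0<d$ they proved that
\begin{equation}\label{eq:LN}
f_{\Se_\Gamma}=\gamma+\frac1{|e|}-\check s,\qquad \gamma=\frac1{|e|}\Big(d-2-\sum_i\frac1{\alpha_i}\Big),
\end{equation}
where $\check s$ is computed by the generalized Laufer algorithm.

Baja and L\'aszl\'o \cite{BL} showed that every flat semigroup is of the form $\Se_\Gamma$ with $\check s=0$, and that the semigroups $\Se_\Gamma$ are exactly the quotients $\Se/c=\{\ell:c\ell\in\Se\}$ of flat semigroups. The extent to which the method yields closed formulas therefore depends on the term $\check s$.

The simplest quotients are $G(A,B)/c$. Rosales and Garc\'ia-S\'anchez asked for a formula for their Frobenius number, in particular when $B=A+1$ \cite[Open Problem 6.20]{RG}. Baja, L\'aszl\'o and N\'emethi \cite{BLN} gave one in terms of continued fractions. Liu \cite{Liu} proved the analogue of Curtis's theorem for these quotients, and pointed out that it does not exclude integer parts or modular inverses. Both lines of work thus lead to the same question.

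\begin{fproblem}
Can $f(a,b,c)$, or $f_{\Se_\Gamma}$, be expressed by a fixed finite number of arithmetic operations, integer parts, greatest common divisors and modular inverses?
\end{fproblem}

\subsection{}
We answer this question in the negative. An expression as above will be called a {\it closed formula}. A {\it generalized closed formula} is a function which at each point is some root of a fixed monic polynomial whose coefficients are closed formulas. This allows final radicals and arbitrary finite case distinctions, see section \ref{ss:formulas}.

\begin{maintheorem}
Let $\nu\ge3$ and let $F$ be a generalized closed formula in $\nu$ variables. Then there are $\delta>0$ and infinitely many minimal generating systems $(a_1,\dots,a_\nu)$ of numerical semigroups for which
$$\frac{|F(a_1,\dots,a_\nu)|}{f(a_1,\dots,a_\nu)}\notin[a_1^{-\delta},a_1^{\delta}].$$
For $\nu=3$ the generators can be taken pairwise coprime. The same holds with the genus in place of the Frobenius number.
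\end{maintheorem}

So no closed formula gives even the order of magnitude of the Frobenius number. Every upper or lower bound in closed form is infinitely often off by a power of the generators.

\begin{quottheorem}
The Frobenius number of $G(A,A+1)/c$, where $A>c$, is not a generalized closed formula in $A$ and $c$. For every fixed $d\ge2$, the number $f_{\Se_\Gamma}$ is not a generalized closed formula in the Seifert invariants, even for $b_0=d-1$. Hence for $d\ge3$ neither is the term $\check s$ in (\ref{eq:LN}).
\end{quottheorem}

The method also shows that Dedekind sums have no closed formula (Theorem \ref{thm:ded}).

\vspace{0.2cm}
The idea is to substitute for $a,b,c$ the values at $n$ of three polynomials of large degree $N$. If the smallest linear relation between them has degree $\mu\le N/2$, then the Frobenius number has order $n^{2N-\mu}$. Along the same family, a closed formula becomes a bounded sequence of operations on polynomials. By Andrews and Wigderson \cite{AW}, these operations have small algebraic circuits of bounded depth. We prove that no nonzero polynomial with such a circuit vanishes on the locus $\mu\le N/2-k$, for fixed $k$ and suitable $N$. A perturbation argument then shows that the formula has the same order of growth on families with many different values of $\mu$.

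The one deep input is the lower bound of Limaye, Srinivasan and Tavenas \cite{LST}, in the form proved by Andrews and Forbes \cite{AF}. Highly divisible inputs are a familiar tool for lower bounds involving integer division \cite{DM}. There the greatest common divisor is the hard function, while here it is an allowed operation.

The closest earlier results to our circuit statement are those of Ferman \cite{Fe} on Hankel determinants and the extended Euclidean algorithm, and of \cite{AF} on determinantal ideals. We need to treat all polynomials vanishing on the value vectors of rational functions. That ideal was studied in \cite{HMM}.

\subsection{}
Section \ref{s:prelim} defines closed formulas and collects what we need about polynomial families and circuits. Section \ref{s:hit} proves the circuit statement, Theorem \ref{thm:hit}. Section \ref{s:pert} contains the perturbation argument. Section \ref{s:main} proves the theorems above and ends with remarks on their scope.

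\section{Preliminaries}\label{s:prelim}

\subsection{Closed formulas}\label{ss:formulas}
For a reduced fraction $y=p/q$ with $q>0$ we set
$$\{y\}=y-\lfloor y\rfloor,\qquad \den(y)=q,\qquad \inv(y)=\{p'/q\},\ \text{ where } pp'\equiv1 \pmod q.$$

\begin{definition}
A {\it closed formula} is a function $\Q^\nu\to\Q$ obtained from the coordinates and rational constants by finitely many applications of addition, multiplication, $y\mapsto1/y$ (with $1/0:=0$), $\{\cdot\}$, $\den$ and $\inv$.

A complex valued function $F$ on a subset of $\Q^\nu$ is a {\it generalized closed formula} if there are closed formulas $F_1,\dots,F_t$ such that, on this subset,
\begin{equation}\label{eq:integral}
F^t+F_1F^{t-1}+\dots+F_t=0.
\end{equation}
\end{definition}

Integer parts and remainders are closed formulas. For positive integers one has $\gcd(u,v)=v/\den(u/v)$, and if they are coprime the inverse of $u$ modulo $v$ is $v\cdot\inv(u/v)$. The indicator function of $y<0$ is $-\lfloor y/(1+y^2)\rfloor$. Hence maxima, minima, sorting, and case distinctions by inequalities or congruences are also available.

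Generalized closed formulas form a ring, being an integral closure. They are stable under extraction of roots and under substitution of closed formulas for the variables. Each of them extends to all of $\Q^\nu$. Since the choice of root in (\ref{eq:integral}) is unrestricted, a function which at every point agrees with one of finitely many generalized closed formulas is again one.

\subsection{Polynomial families}
The phrase `for $n\gg0$' will mean `for all sufficiently large multiples $n$ of some positive integer'. The symbols $\lesssim$ and $\asymp$ allow constants independent of $n$. The degree of a rational function $R=P/Q$ at infinity is $\deg R=\deg P-\deg Q$, with $\deg0=-\infty$, so that $|R(n)|\asymp n^{\deg R}$. The next lemma is essentially known, cf.\ \cite{CLS}, but we need the explicit form of the answer.

\begin{lemma}\label{lem:eval}
Let $R\in\Q(x)$.

(a) Write $R=S+\rho$ with $S\in\Q[x]$ and $\deg\rho<0$. Let $\kappa=\lim_{n\to\infty}\lfloor S(0)+\rho(n)\rfloor$. Then $\{R(n)\}=S(0)-\kappa+\rho(n)$ for $n\gg0$.

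(b) Write $R=P/Q$ with $P,Q\in\Q[x]$ coprime, scaled so that $P(0),Q(0)$ are coprime integers and $Q$ has positive leading coefficient. There are $U,V\in\Q[x]$ with $UP-VQ=1$ and $U(0),V(0)\in\Z$. For any such choice and $n\gg0$, the numbers $P(n),Q(n)$ are coprime integers and
$$\den(R(n))=Q(n),\qquad\inv(R(n))=\{U(n)/Q(n)\}.$$
\end{lemma}

\begin{proof}
For every $S\in\Q[x]$, the difference $S(n)-S(0)$ is an even integer for $n\gg0$. This gives (a).

In (b), take any solution of $UP-VQ=1$. Adding rational multiples of $(Q,P)$ moves $(U(0),V(0))$ through all rational points of a line which contains integral points. Once $U(0),V(0)\in\Z$, all four polynomials take integer values for $n\gg0$, and the assertions follow from $UP-VQ=1$.
\end{proof}

Fix an even integer $N$. We call $p=(a,b,c)\in\Q[x]^3$ {\it admissible} if $a,b,c$ are pairwise coprime, of degree $N$, with positive leading coefficients, and their constant terms are odd, pairwise coprime integers. Then $a(n),b(n),c(n)$ are odd, pairwise coprime positive integers for $n\gg0$. By Lemma \ref{lem:eval}, for every closed formula $F$ in three variables there is a unique $F[p]\in\Q(x)$ such that
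$$F(p(n))=F[p](n)\quad\text{for } n\gg0.$$

\subsection{Triples with a relation of small degree}
Let $X\simeq\C^{3N+3}$ be the space of triples of polynomials of degree at most $N$. The degree of a triple is the largest degree of its entries. For $\mu\le N/2$, let $\mathcal V_\mu$ be the vector space of pairs $(u,v)$ of triples with $\deg u\le\mu$ and $\deg v\le N-\mu$. Using the cross product, set
$$Y_\mu=\{u\times v\ :\ (u,v)\in\mathcal V_\mu\}\subset X.$$
We write $Y_\mu(\Q)$ for the image of the pairs with rational coefficients.

\begin{lemma}\label{lem:Y}
(a) $Y_\mu(\Q)$ is stable under rational translations of $x$, and under multiplication of the three entries by nonzero rational numbers.

(b) Let $p\in X$. If $u\cdot p=0$ for a triple $u$ of degree $\mu$ whose entries have no common factor, then $p\in Y_\mu$.

(c) If $r\le\mu\le N/2$, every point of $Y_r(\Q)$ is a limit of points of $Y_\mu(\Q)$.
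\end{lemma}

\begin{proof}
(a) The first claim is clear. For an invertible diagonal matrix $\lambda$ one has $\lambda(u\times v)=\det\lambda\cdot(\lambda^{-1}u)\times(\lambda^{-1}v)$.

(b) Choose a triple $w$ with $u\cdot w=1$. Then $p=u\times v$ with $v=p\times w$. If $\deg v>N-\mu$, the leading vectors of $u$ and $v$ are proportional. So we can lower $\deg v$ by subtracting a polynomial multiple of $u$.

(c) Given $(u,v)\in\mathcal V_r$, write $v=x^{\mu-r}v''-v'$ with $\deg v'<\mu-r$. Then
$$(\varepsilon^{-1}x^{\mu-r}u+v')\times(u+\varepsilon v'')=u\times v+\varepsilon\,v'\times v'',$$
and the two factors on the left form a pair in $\mathcal V_\mu$.
\end{proof}

\subsection{Algebraic circuits}
A {\it circuit} computes a polynomial from variables and complex constants. Its gates form linear combinations or products of arbitrarily many inputs. Its {\it size} is the number of edges, and its {\it depth} is the length of a longest path.

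Let $\calB(\sigma,\Delta)$ be the set of coefficientwise limits of polynomials computed by circuits of size at most $\sigma$ and depth at most $\Delta$. It is closed, and its elements have degree at most $\sigma^\Delta$. A continuous operation on polynomials that can be performed on circuits can be performed on these limits at the same cost.

Let $\IMM_{m,d}$ be the $(1,1)$ entry of a product of $d$ generic $m\times m$ matrices.

\begin{theorem}[\cite{LST}, and \cite{AF} for limits]\label{thm:LST}
For every $\Delta$ there is $\epsilon>0$ such that $\IMM_{m,d}\notin\calB(m^{d^\epsilon},\Delta)$ whenever $d$ is sufficiently large and $m$ is sufficiently large in terms of $d$.
\end{theorem}

A polynomial on $X$ is {\it $C$-shallow} if it has a circuit of size at most $N^C$ and depth at most $C$. An element of $\C(X)$ is $C$-shallow if it is a quotient of two such polynomials. A polynomial over $\C(X)$ in one or two auxiliary variables is $C$-shallow if its degree is at most $N^C$ and its coefficients are $C$-shallow.

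When we say that an operation preserves shallowness, we mean that the new constant depends only on the old one, and not on $N$. We write $\lc$ for the leading coefficient. For monic $Q$ we set $\Res(P,Q)=\prod_{Q(\beta)=0}P(\beta)$, with roots counted with multiplicity.

The following lemma and the ideas of its proof are due to \cite{AW}.

\begin{lemma}\label{lem:AW}
Let $P,Q\in\C(X)[x]$ be shallow, with $Q$ monic. Then the following are shallow: $P+Q$ and $PQ$; the quotient and the remainder of $P$ by $Q$; $\Res(P,Q)$; the inverse of $P$ modulo $Q$, if it exists; and the monic $\gcd(P,Q)$.
\end{lemma}

\begin{proof}
Sums and products of $N^{O(1)}$ shallow elements of $\C(X)$ are shallow. By evaluation and interpolation, the same holds for polynomials in the auxiliary variables. So if $E$ is shallow with $E(0)=0$, the truncations of $1/(1-E)$ and $\exp E$ at order $N^{O(1)}$ are shallow. Applying the first of these to the reversed polynomial of $Q$ gives division with remainder.

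Let $q=\deg Q$. The power sum $\pi_j=\sum_{Q(\beta)=0}P(\beta)^j$ is the coefficient of $x^{q-1}$ in the remainder of $P^jQ'$ by $Q$. Since $\prod_\beta(1-yP(\beta))=\exp(-\sum_{j\ge1}\pi_jy^j/j)$, the characteristic polynomial of multiplication by $P$ modulo $Q$ is shallow. This gives the resultant and, by the Cayley--Hamilton theorem, the inverse.

Finally, let $P\ne0$ and $B=\gcd(P,Q)$. For all but finitely many $\lambda\in\C$ we have $W:=Q+\lambda P=BW_1$ with $W_1$ nonzero and coprime to $P$. By the previous paragraph and interpolation,
$$\prod_{W(\beta)=0}\big(y+(x-\beta)P(\beta)\big)$$
is shallow. Its coefficient of $y^{\deg B}$ is $W_1$ up to a nonzero factor in $\C(X)$. Dividing $W$ by this coefficient and normalizing gives $B$.
\end{proof}

\section{Shallow polynomials and relations of small degree}\label{s:hit}

\subsection{}
The goal of this section is the following statement.

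\begin{theorem}\label{thm:hit}
For all integers $C,k\ge1$ there are arbitrarily large even $N$ such that no nonzero $C$-shallow polynomial vanishes on $Y_{N/2-k}$.
\end{theorem}

A relation of small degree between $a,b,c$ says that $a/b$ agrees with a rational function of small degree at the roots of $c$. We let these roots collide along a tree. In the limit, the relation between the values becomes a computation by harmonic conjugates. As in von Staudt's classical constructions, such a computation can add and multiply.

In this section the degree of a rational function means its degree as a map $\mathbb P^1\to\mathbb P^1$.

\subsection{Trees of harmonic conjugates}
The M\"obius transformation sending $-1,0,1$ to distinct numbers $y_1,y_2,y_3$ sends $\infty$ to
$$H(y_1,y_2,y_3)=\frac{y_2(y_1+y_3)-2y_1y_3}{2y_2-y_1-y_3}.$$
The function $H$ commutes with the maps $y\mapsto\alpha y+\beta$, $\alpha\ne0$, and
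\begin{equation}\label{eq:H}
H(y,1,-y)=y^2,\qquad\lim_{y_2\to\infty}H(y_1,y_2,y_3)=\frac{y_1+y_3}2 .
\end{equation}

A {\it tree of weight $w$} is an ordered rooted ternary tree $T$ with $w-1$ inner vertices, hence with $2w-1$ leaves. Place distinct variables $z_l$ at the leaves and apply $H$ at every inner vertex. This defines a nonconstant rational function $g_T(z)$.

We call $z$ {\it good} if at every inner vertex the three inputs are distinct and the denominator of $H$ is nonzero. Different branches involve disjoint variables, so the good points form a dense open set. Let $W_T\subset\C^{2w}$ be the graph of $g_T$ over this set.

\begin{lemma}\label{lem:simulate}
For $d=2^s$ there are a tree $T$ of weight $(8m)^s$ and affine maps $\ell_j$ such that $g_T\circ\ell_j\to\IMM_{m,d}$ uniformly on compact sets. Moreover, $g_T$ is regular on the image of any given compact set under $\ell_j$, for $j$ large.
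\end{lemma}

\begin{proof}
Say that a polynomial has weight $w$ if it is such a limit for a tree of weight $w$. Affine functions have weight $1$. If $P$ has weight $w$, then so has $\alpha P+\beta$ for $\alpha\ne0$.

Let $P,Q$ have weights $w,w'$. Apply (\ref{eq:H}) at a new root whose middle branch is a single leaf. This shows that $P+Q$ has weight $w+w'$ and $P^2$ has weight $2w$. Hence $PQ=((P+Q)^2-(P-Q)^2)/4$ has weight $4(w+w')$.

An entry of a product of $2^s$ matrices is a sum of $m$ products of two entries of products of $2^{s-1}$ matrices. The claim follows by induction on $s$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $T$ have weight $w$. Set $K=2k-1$ and $N=2Kw$. For every finite set $Z\subset(W_T)^K\subset\C^N$ and every $\eta>0$ there are distinct nodes $\xi_1,\dots,\xi_N\in\C$ with the following property. Each point of $Z$ is within $\eta$, in every coordinate, of $(\varphi(\xi_l))_l$ for some rational function $\varphi$ of degree at most $N/2-k$.
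\end{lemma}

\begin{proof}
We use the following gluing. Let $\varphi_0$ be a rational function which is finite at distinct points $t_i\in\C$. For $i\ge1$ let $\varphi_i$ be rational functions which are finite at $\infty$. Put
$$\varphi^\varepsilon(x)=\varphi_0(x)+\sum_{i\ge1}\Big(\varphi_i\Big(\frac{x-t_i}\varepsilon\Big)-\varphi_i(\infty)\Big).$$
Its degree is at most the sum of the degrees of all the $\varphi_i$, $i\ge0$, and $\varphi^\varepsilon(\infty)=\varphi_0(\infty)$. If $\xi\in\C$ is not a pole of $\varphi_i$, then
\begin{equation}\label{eq:glue}
\lim_{\varepsilon\to0}\varphi^\varepsilon(t_i+\varepsilon\xi)=\varphi_i(\xi)+\varphi_0(t_i)-\varphi_i(\infty).
\end{equation}

We first treat a single tree. We claim that for finitely many good points $z$ there are $2w-1$ common distinct nodes $\xi_l\in\C$, and for each $z$ a function $\varphi$ of degree at most $w-1$, such that
$$|\varphi(\xi_l)-z_l|<\eta/2\quad\text{and}\quad\varphi(\infty)=g_T(z).$$
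For a leaf we take a constant function. Otherwise, induction gives functions $\varphi_1,\varphi_2,\varphi_3$ for the three branches. Glue them at $(t_1,t_2,t_3)=(-1,0,1)$ to the M\"obius transformation $\varphi_0$ with $\varphi_0(t_i)=\varphi_i(\infty)$. By (\ref{eq:glue}), one small $\varepsilon$ works for all the given points.

Apply the claim to each of the $K$ blocks of coordinates. After a general M\"obius change of $x$ in each block, its $2w$ nodes (including the former $\infty$) are finite, and its finitely many functions are finite at $\infty$.

The rational functions of degree $k-1$ form a variety of dimension $2k-1=K$, and they are determined by their values at $1,\dots,K$. So their value vectors are dense in $\C^K$. For each point of $Z$, with block functions $\varphi_1,\dots,\varphi_K$, we may thus choose $\varphi_0$ of degree $k-1$ with $|\varphi_0(i)-\varphi_i(\infty)|<\eta/2$. Gluing at $t_i=i$ gives the required function, of degree at most $K(w-1)+k-1=N/2-k$.
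\end{proof}

\subsection{Proof of Theorem \ref{thm:hit}}
Let $d=2^s$ with $s\ge2$, and let $T$ be the tree of Lemma \ref{lem:simulate}. Set
$$w=(8m)^s,\qquad K=2k-1,\qquad N=2Kw,\qquad r=N/2-k.$$
Assume that a nonzero $C$-shallow polynomial $\Phi$ vanishes on $Y_r$. The constants $C_1,C_2,C_3$ below depend only on $C$.

\vspace{0.2cm}
{\it Step 1. Passing to values of rational functions.}
Take distinct $\xi_1,\dots,\xi_N$, scalars $c_0\ne0$ and $\lambda$, and a polynomial $b$ of degree at most $N$. Put $c=c_0\prod_l(x-\xi_l)$. For $z\in\C^N$ put $a_z=\lambda c+I_z$, where $\deg I_z<N$ and $I_z(\xi_l)=z_lb(\xi_l)$.

Every triple in $X$ with $c$ squarefree, of degree $N$ and coprime to $b$ has this form. So we can fix $c_0,\lambda,b$ such that
$$\Phi_\xi(z):=\Phi(a_z,b,c)$$
is a nonzero polynomial for all $\xi$ in a dense open set. We rescale it so that its coefficient vector has norm one. It lies in $\calB(N^{C_1},C_1)$.

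Suppose that $z_l=P(\xi_l)/Q(\xi_l)$ with $P,Q$ coprime of degree $r$. Then $Qa_z-Pb=Sc$ with $\deg S\le r$. By Lemma \ref{lem:Y}(b) we get $\Phi_\xi(z)=0$. By continuity, $\Phi_\xi$ vanishes at $(\varphi(\xi_l))_l$ for every $\varphi$ of degree at most $r$ which is finite at the nodes.

\vspace{0.2cm}
{\it Step 2. Passing to the tree.}
Put $E=N^{C_1^2}$, a bound for the degrees in $\calB(N^{C_1},C_1)$. Choose a finite set $Z\subset(W_T)^K$ such that every polynomial of degree at most $E$ vanishing on $Z$ vanishes on $(W_T)^K$.

The nodes given by Lemma \ref{lem:interp} can be moved slightly into the dense open set of Step 1. Then $\Phi_\xi=O(\eta)$ on $Z$. Letting $\eta\to0$ and using compactness, we obtain $\Phi_0\in\calB(N^{C_1},C_1)$ of norm one which vanishes on $(W_T)^K$.

We now use the hybrid argument of \cite{KI}. Let $i\ge1$ be minimal such that $\Phi_0$ vanishes on $(W_T)^i\times(\C^{2w})^{K-i}$. Substituting suitable constants in all blocks except the $i$-th gives
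$$0\ne\Phi_1(z,y)\in\calB(N^{C_1},C_1)\quad\text{with}\quad\Phi_1(z,g_T(z))=0.$$

\vspace{0.2cm}
{\it Step 3. Extracting the root}, as in \cite{DSY,CKS}.
Differentiating $\Phi_1$ with respect to $y$ a suitable number of times, we get a polynomial $\Psi$ of which $g_T$ is a simple root over $\C(z)$. Let $z^0$ be a general point, put $y^0=g_T(z^0)$, and write $\Psi=\sum_j\psi_j(z)(y-y^0)^j$. Then $\psi_0(z^0)=0$ and $\psi_1(z^0)\ne0$. By interpolation, every $\psi_j$ is a linear combination of $\Phi_1(z,0),\dots,\Phi_1(z,E)$.

Consider the truncated equation $\sum_{j\le d}\psi_j\cdot(y-y^0)^j=0$. By the implicit function theorem, its solution near $y^0$ is a holomorphic function $\Theta(\psi_0,\dots,\psi_d)$ of the coefficients. The function $g_T$ satisfies this equation up to terms of order $d+1$ at $z^0$, so it agrees with that solution to order $d$.

Replace $\Theta$ by its Taylor polynomial of degree $d$, which has a circuit of depth at most $3$ and size $O_d(1)$. We obtain a polynomial in $\calB(O_d(N^{C_2}),C_2)$, of degree at most $dE$, which agrees with $g_T$ to order $d$ at $z^0$.

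\vspace{0.2cm}
{\it Step 4. The contradiction.}
Let $\ell:\C^{dm^2}\to\C^{2w-1}$ be affine with $\ell(0)=z^0$. Substitute $\ell$, and extract the homogeneous part of degree $d$ by interpolation over $dE+1$ rescalings of the variables. Since $m^2\le N$, the degree $d$ part of the Taylor series of $g_T\circ\ell$ at $0$ lies in $\calB(O_d(N^{C_3}),C_3)$.

This set is closed, so the same holds whenever $g_T$ is regular at $\ell(0)$. Lemma \ref{lem:simulate} now gives
$$\IMM_{m,d}\in\calB\big(O_{d,k}(m^{C_3s}),C_3\big).$$
Take $\epsilon$ from Theorem \ref{thm:LST} for $\Delta=C_3$. Fix $s$ so large that the theorem applies to $d=2^s$ and $2^{\epsilon s}>C_3s$. We get a contradiction for all large $m$. \qed

\section{Perturbation of polynomial families}\label{s:pert}

\subsection{}
The operations of Lemma \ref{lem:eval} depend on the arithmetic of the constant terms, so $F[p]$ is not a continuous function of $p$. We deal with this by keeping the constant terms fixed. Given an admissible $p^0=(a^0,b^0,c^0)$, for $p=(a,b,c)$ near $p^0$ we set
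$$p^\sharp=\Big(\frac{a^0(0)}{a(0)}\,a,\ \frac{b^0(0)}{b(0)}\,b,\ \frac{c^0(0)}{c(0)}\,c\Big).$$
Here `near' refers to the Euclidean topology. If $p$ is rational and near $p^0$, then $p^\sharp$ is admissible. By Lemma \ref{lem:Y}(a), the map $p\mapsto p^\sharp$ preserves each $Y_\mu(\Q)$.

\begin{theorem}\label{thm:pert}
Let $F_1,\dots,F_t$ be closed formulas in three variables, and let $k\ge1$. Then there are an even $N>2k$ and an admissible $p^0\in Y_{N/2-k}(\Q)$ such that
$$\deg F_j[p^\sharp]=\deg F_j[p^0]\qquad(j=1,\dots,t)$$
for all rational $p\in X$ near $p^0$.
\end{theorem}

Note that $p$ is not required to lie in $Y_{N/2-k}$.

\begin{proof}
List all subformulas of the $F_j$ as $y_1,\dots,y_L$. Here $y_1,y_2,y_3$ are the variables, and every later $y_i$ is a constant or is obtained from earlier ones by one operation.

Each step of the induction below uses Lemma \ref{lem:AW} a bounded number of times. So everything we call shallow is $C$-shallow for a constant $C$ depending only on $L$. We fix $N>2k$ as in Theorem \ref{thm:hit}, applied with $C+2$ in place of $C$, and put $r=N/2-k$. Applying that theorem to the product of a numerator and a denominator gives:

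\vspace{0.1cm}
\noindent $(*)$ {\it If $\phi\in\C(X)$ is shallow and nonzero, then the points at which $\phi$ is defined and nonzero are dense in $Y_r(\Q)$.}
\vspace{0.1cm}

Apply $(*)$ to the product of the leading coefficients, the constant terms and the pairwise resultants of $a,b,c$. Then rescale the entries so that their constant terms are $\pm1$ and their leading coefficients are positive. This shows that $Y_r(\Q)$ contains admissible triples.

\vspace{0.2cm}
{\it The choice of $p^0$.}
For admissible $p$ we define pairs $\tau_i(p)$ as follows.
\begin{itemize}
\item If $y_i$ is obtained by $\{\cdot\}$ or $\inv$, then $y_i[p]=\theta+\rho$ with $\theta\in\Q$ and $\deg\rho<0$. We put $\tau_i(p)=(\deg\rho,0)$ if $\theta\in\Z$, and $\tau_i(p)=(\deg\rho,1)$ otherwise.
\item In all other cases we write $y_i[p]=P/Q$ in lowest terms and put $\tau_i(p)=(\deg Q,\deg P)$.
\end{itemize}
All numerators and denominators have degree at most $2^LN$, so only finitely many sequences $(\tau_1,\dots,\tau_L)$ occur. Among the admissible triples of $Y_r(\Q)$, choose $p^0$ whose sequence is lexicographically maximal.

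For $n\gg0$, the translate $p^0(x+n)$ is again admissible and lies in $Y_r(\Q)$. Its associated functions are $y_i[p^0](x+n)$, so it has the same sequence. We may therefore assume that
\begin{equation}\label{eq:nozero}
\text{no nonzero } y_i[p^0] \text{ has a zero or a pole at } x=0.
\end{equation}

\vspace{0.2cm}
{\it The induction.}
Let $\calO\subset\Q(X)$ be the local ring at $p^0$. We construct shallow $P_i,Q_i\in\calO[x]$, with $Q_i$ monic, such that:
\begin{enumerate}
\item[(i)] either $(P_i,Q_i)=(0,1)$, or $\lc(P_i)$ and $\Res(P_i,Q_i)$ are units of $\calO$;
\item[(ii)] for rational $p$ near $p^0$, the specialization of $P_i/Q_i$ at $p$ is $y_i[p^\sharp]$;
\item[(iii)] for such $p$, the value of $y_i[p^\sharp]$ at $x=0$ is independent of $p$;
\item[(iv)] for such $p$, one has $\tau_i(p^\sharp)=\tau_i(p^0)$.
\end{enumerate}
Properties (i) and (ii) prove the theorem. Together with (\ref{eq:nozero}), they also show that the constant term $Q_i(0)$ is a unit. They imply (iv) unless the operation is $\{\cdot\}$ or $\inv$.

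The assertion is clear for the variables and the constants. Assume it for all indices smaller than $i$. By (iv) and the maximality of $p^0$,
\begin{equation}\label{eq:max}
\tau_i(p^\sharp)\le\tau_i(p^0)\quad\text{for all } p\in Y_r(\Q)\text{ near } p^0 .
\end{equation}

\vspace{0.2cm}
{\bf I.} {\it Sums and products.}
The usual rules give a fraction $\widetilde P/\widetilde Q$ of shallow elements of $\calO[x]$, with $\widetilde Q$ monic, which satisfies (ii) and (iii). If $\widetilde P=0$ we take $(0,1)$.

Otherwise, divide both terms by their monic greatest common divisor over $\Q(X)$. This divisor is shallow by Lemma \ref{lem:AW}. It lies in $\calO[x]$, because it is a monic factor of a monic polynomial over a factorial ring. We obtain shallow $P_i,Q_i\in\calO[x]$ such that $\phi=\lc(P_i)\Res(P_i,Q_i)$ is shallow and nonzero.

If $\phi(p)\ne0$, then $\tau_i(p^\sharp)=(\deg Q_i,\deg P_i)$. If $\phi(p)=0$, then $\tau_i(p^\sharp)$ is strictly smaller. So $(*)$ and (\ref{eq:max}) give $\phi(p^0)\ne0$, which is (i).

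\vspace{0.2cm}
{\bf II.} {\it Reciprocals.}
The reciprocal of zero is zero. Otherwise we interchange numerator and denominator and normalize by the unit $\lc(P_j)$, where $y_i=1/y_j$. Property (iii) follows from (\ref{eq:nozero}).

\vspace{0.2cm}
{\bf III.} {\it Fractional parts.}
Let $P/Q$ be the argument. We use only the following facts: $P,Q\in\calO[x]$ are shallow, $Q$ is monic, $\Res(P,Q)$ and $Q(0)$ are units, and $P(0)/Q(0)$ is constant. Write $P=SQ+P^*$ with $\deg P^*<\deg Q$. Both $S$ and $P^*$ are shallow and lie in $\calO[x]$.

If $P^*\ne0$, then $\lc(P^*)$ is a unit. Otherwise $(*)$ would give points of $Y_r(\Q)$ near $p^0$ where the first entry of $\tau_i$ is larger, contrary to (\ref{eq:max}). So the degree of $\rho=P^*/Q$ and its sign near $x=+\infty$ are constant near $p^0$.

If $S(0)\in\calO$ takes an integer value at $p^0$, then it is identically equal to that integer. Otherwise $(*)$, applied to the difference, would give points of $Y_r(\Q)$ near $p^0$ where the second entry of $\tau_i$ is larger.

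It follows that the integer $\kappa$ of Lemma \ref{lem:eval}(a) is constant near $p^0$, and that $\theta=S(0)-\kappa$ is zero or a unit. Put $P_i=\theta Q+P^*$ and $Q_i=Q$. Then (ii) and (iv) hold. Property (i) holds since $\Res(P_i,Q)=\Res(P,Q)$; in particular $P_i=0$ forces $Q=1$. The value at $x=0$ is $P(0)/Q(0)-\kappa$, which gives (iii).

\vspace{0.2cm}
{\bf IV.} {\it Denominators and modular inverses.}
Let $P_j/Q_j$ be the argument. By (iii), its value at $x=0$ is a fixed fraction $\alpha/\beta$ of coprime integers. We give $\beta$ the sign that $Q_j(0)$ has at $p^0$, and set
$$(P,Q)=\frac\beta{Q_j(0)}\,(P_j,Q_j).$$
At every rational $p$ near $p^0$ this is the normalization of Lemma \ref{lem:eval}(b). So for $\den$ we take $(P_i,Q_i)=(Q,1)$.

For $\inv$, note that $\Res(P_j,Q_j)$ is a unit. Hence $P$ has an inverse $U_1\in\calO[x]$ modulo $Q$ with $\deg U_1<\deg Q$, and $U_1$ is shallow by Lemma \ref{lem:AW}. Fix an integer $\alpha'$ with $\alpha\alpha'\equiv1\pmod\beta$ and put
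$$U=U_1+\frac{\alpha'-U_1(0)}\beta\,Q,\qquad V=\frac{UP-1}Q .$$
Then $U(0)=\alpha'$ and $V(0)=(\alpha\alpha'-1)/\beta$ are integers. By Lemma \ref{lem:eval}(b), $y_i[p^\sharp]$ is obtained by taking the fractional part of the specialization of $U/Q$. After making its denominator monic, this fraction satisfies the assumptions of case III, which completes the induction.
\end{proof}

\section{The non-existence of closed formulas}\label{s:main}

\subsection{Orders of magnitude}
Let $1\le\mu<N/2$ and $(u,v)\in\mathcal V_\mu$. Write $u\times v=(a,b,c)$, so that $c=u_1v_2-u_2v_1$. Assume that $c$ has degree $N$ and is coprime to $b$. Let $h$ and $z$ be the residues of $a/b$ and of $u_2a/b$ modulo $c$, both of degree less than $N$. Since $u\cdot(a,b,c)=0$, we have $u_1h\equiv-u_2\pmod c$.

We call $(u,v)$ {\it regular} if, in addition,
\begin{enumerate}
\item[(R1)] $\deg z=N-1$;
\item[(R2)] the continued fraction of $h/c$ has $2\mu+1$ partial quotients, the middle one of degree $N-2\mu$ and the others of degree $1$.
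\end{enumerate}
In this case we say that $(a,b,c)$ is {\it regular of class $\mu$}. This property is preserved when $a,b,c$ are multiplied by nonzero constants. The Main Theorem itself needs neither condition: (R1) serves for quotients and (R2) for Dedekind sums.

\begin{lemma}\label{lem:regular}
The regular pairs contain a nonempty Zariski open subset of $\mathcal V_\mu$.
\end{lemma}

\begin{proof}
Write $h/c=\sum_{j\ge1}\sigma_jx^{-j}$. Recall that a convergent of $h/c$ has a denominator of degree $q$ exactly when the Hankel determinant $\det(\sigma_{i+j-1})_{i,j\le q}$ is nonzero. The congruence $u_1h\equiv-u_2$ forces these determinants to vanish for $\mu<q<N-\mu$. So (R2) is the open condition that the others, for $q\le N$, do not vanish.

To see that it can be satisfied, take any continued fraction $h/c$ with the prescribed degrees. Its $\mu$-th convergent gives a relation of degree $\mu$, without common factor, for the triple $(h,1,c)$. This triple lies in $Y_\mu$ by Lemma \ref{lem:Y}(b).

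For general $(u,v)$, the polynomial $u_1$ is squarefree of degree $\mu$ and coprime to $u_2v_1$, hence to $c$. The coefficient of $x^{N-1}$ in $z/\lc(c)$ is the sum of the residues of $-u_2^2/(u_1c)$ at the roots of $c$. By the residue theorem it equals
$$\sum_{u_1(\alpha)=0}\frac{u_2(\alpha)^2}{u_1'(\alpha)c(\alpha)}=-\sum_{u_1(\alpha)=0}\frac{u_2(\alpha)}{u_1'(\alpha)v_1(\alpha)}.$$
This is a nonzero linear form in $u_2$, which proves (R1).
\end{proof}

For pairwise coprime positive integers $a,b,c$ with $c>1$, let $A=A(a,b,c)$ be the integer with
$$Ab\equiv a\pmod c,\qquad c<A<2c.$$
It is given by a closed formula. We denote the classical Dedekind sum by $s(A,c)$.

\begin{proposition}\label{prop:orders}
Let $p=u\times v$ be admissible, with $(u,v)\in\mathcal V_\mu$ rational and regular. Evaluate all polynomials at $n\gg0$. Then:

(a) $f(a,b,c)\asymp n^{2N-\mu}$;

(b) $n^{2N-\mu-1}\lesssim A^2-c\,f_{G(A,A+1)/c}\lesssim n^{2N-\mu}$;

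(c) $|s(A,c)|\asymp n^{N-2\mu}$.
\end{proposition}

\begin{proof}
Let $M$ be a common denominator of the coefficients of $u$, $v$, $z$ and $(u_2a-zb)/c$. Then $Mu$ and $Mv$ evaluate to linearly independent integer relations between $a,b,c$. Their lengths are $O(n^\mu)$ and $O(n^{N-\mu})$, while $a,b,c,A\asymp n^N$.

\vspace{0.2cm}
(a) For every integer $\ell$, the equation $y\cdot p=\ell$ has a solution $y\in\Z^3$. Adding multiples of $Mu$ and $Mv$, we can move $y$ to within $O(n^{N-\mu})$ of $(\ell/3a,\ell/3b,\ell/3c)$. Then $y\ge0$ as soon as $\ell$ exceeds a constant times $n^{2N-\mu}$. This is the upper bound.

For the lower bound, take a nonnegative representation of an element of $G(a,b,c)$, and subtract $Mu$ as long as it stays nonnegative. The process stops because $u$ has a positive entry. It leaves a representation with one coordinate $O(n^\mu)$. Counting such representations of $f+1,\dots,2f+1$ gives
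$$f\lesssim n^\mu(1+fn^{-N})^2.$$
Since $f\ge\min(a,b,c)-1\gtrsim n^N$, it follows that $f\gtrsim n^{2N-\mu}$.

\vspace{0.2cm}
(b) The semigroup $G(A,A+1)$ is symmetric with Frobenius number $A^2-A-1$. So the integers outside it are the numbers $A^2-iA-j$ with $1\le j\le i$. Therefore, as in \cite{Liu},
$$A^2-c\,f_{G(A,A+1)/c}=\min\{iA+j\ :\ 1\le j\le i,\ \ iA+j\equiv A^2 \ (\mathrm{mod}\ c)\}.$$
The solutions $(i,j)\in\Z^2$ of the congruence form a coset of a lattice. This lattice contains the independent vectors $M(u_1,u_2)$ and $M(v_1,v_2)$. Hence there is a solution with $1\le j\le i\lesssim n^{N-\mu}$, which gives the upper bound.

Modulo $c$ we have $Mu_1A\equiv-Mu_2$ and $Mu_2A\equiv Mz$. Multiplying the congruence by $Mu_1$ therefore gives
$$M(iu_2-ju_1)\equiv Mz\pmod c.$$
By (R1) we have $|z|\asymp n^{N-1}$, so $|Mz|<c/2$. Hence $|iu_2-ju_1|\ge|z|$, and $i\gtrsim n^{N-1-\mu}$.

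\vspace{0.2cm}
(c) The rational functions $A[p]$ and $(A[p]\,b-a)/c$ take integer values for $n\gg0$, so they are polynomials. Thus $A[p]/c-h/c$ is a bounded polynomial, that is, a constant. In particular, the partial quotients $q_1,\dots,q_{2\mu+1}\in\Q[x]$ of $A[p]/c$ are as in (R2).

Let $P_j/Q_j$, $0\le j\le2\mu$, be its convergents. As $P_j$ and $Q_j$ are coprime, the number $P_j(n)/Q_j(n)$ has reduced denominator $\asymp|Q_j(n)|$. It differs from the number $A/c$ by $\asymp n^{-\deg q_{j+1}}Q_j(n)^{-2}$. By Legendre's criterion it is a convergent of this number, and it is followed by a partial quotient $\asymp n^{\deg q_{j+1}}$.

The product of these $2\mu+1$ partial quotients is $\asymp n^N$, while the product of all partial quotients is at most $c$. So the remaining ones, of which there are $O(\log n)$, are bounded. By the Barkan--Hickerson--Knuth formula \cite{Hi}, $12s(A,c)$ is the alternating sum of the partial quotients up to $O(1)$. Since $N-2\mu\ge2$, the term of order $n^{N-2\mu}$ dominates.
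\end{proof}

\subsection{Proofs of the theorems}

\begin{proposition}\label{prop:few}
Let $F$ be a generalized closed formula in three variables. There are $k\ge1$, an even $N>2k$, and a set $\Sigma\subset\Q$ with $2|\Sigma|<k$, with the following property.

For each of the $k$ integers $\mu$ with $N/2-k\le\mu<N/2$ there is a triple $p$ of class $\mu$, as in Proposition \ref{prop:orders}, such that for every $n\gg0$ either $F(p(n))=0$, or $|F(p(n))|\asymp n^\sigma$ for some $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
Let $F$ satisfy (\ref{eq:integral}), and put $F_0=1$. Apply Theorem \ref{thm:pert} to $F_1,\dots,F_t$ with $k=2t^2+1$. Set $\gamma_j=\deg F_j[p^0]$ and
$$\Sigma=\Big\{\frac{\gamma_l-\gamma_j}{l-j}\ :\ 0\le j<l\le t,\ \ \gamma_j,\gamma_l\ne-\infty\Big\}.$$
Then $|\Sigma|\le t^2$.

By Lemmas \ref{lem:Y}(c) and \ref{lem:regular}, there are rational regular pairs $(u,v)\in\mathcal V_\mu$ with $u\times v$ arbitrarily close to $p^0$. Take $p=(u\times v)^\sharp$. It is admissible, it comes from a rational regular pair, and $\deg F_j[p]=\gamma_j$ for all $j$.

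Suppose that $F(p(n))\ne0$. The two largest terms of (\ref{eq:integral}) are then nonzero, and their absolute values differ by a factor of at most $t$. If their indices are $j<l$, we get $|F|^{l-j}\asymp|F_l/F_j|\asymp n^{\gamma_l-\gamma_j}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let first $\nu=3$. In Proposition \ref{prop:few} choose $\mu$ with $2N-\mu\notin\Sigma$. Choose $\delta>0$ such that $|2N-\mu-\sigma|>N\delta$ for all $\sigma\in\Sigma$. Since $a\asymp n^N$, Proposition \ref{prop:orders}(a) gives $|F|/f\notin[a^{-\delta},a^\delta]$ at $p(n)$ for all $n\gg0$.

These triples are pairwise coprime. They are minimal generating systems, since otherwise the formula for two generators would give $f\asymp n^{2N}$.

For $\nu>3$ we use the following observation. Let $m$ be an odd element of a numerical semigroup $\Se$ which is not a minimal generator. Then $2\Se\cup(2\Se+m)$ is minimally generated by $m$ and the doubles of the minimal generators of $\Se$, and its Frobenius number is $2f_\Se+m$.

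Since $c$ is odd in our families, we can apply this successively with $m=3c,9c,\dots$. We obtain the minimal generating system
$$2^{\nu-3}a,\quad2^{\nu-3}b,\quad2^{\nu-3-j}3^jc\quad(0\le j\le\nu-3),$$
whose Frobenius number is $2^{\nu-3}f(a,b,c)+O(c)\asymp n^{2N-\mu}$. Substituting this system in $F$ gives a generalized closed formula in $a,b,c$, and the argument for $\nu=3$ applies.

The genus lies between $(f+1)/2$ and $f+1$, so the same proof works for it.
\end{proof}

\begin{proof}[Proof of the Quotient Theorem]
Suppose that $f_{G(A,A+1)/c}$ is a generalized closed formula in $A$ and $c$. Then $F=A^2-c\,f_{G(A,A+1)/c}$, with $A=A(a,b,c)$, is one in $a,b,c$. Apply Proposition \ref{prop:few} to it. Each element of $\Sigma$ lies in at most two of the $k$ intervals $[2N-\mu-1,2N-\mu]$, so one of these intervals is disjoint from $\Sigma$. This contradicts Proposition \ref{prop:orders}(b).

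Now let $A>c$ and $\ell\ge0$. One has $c\ell\in G(A,A+1)$ exactly when the interval $[c\ell/(A+1),c\ell/A]$ contains an integer, that is, when
$$\ell-\Big\lceil\frac{(A-c)\ell}A\Big\rceil-\Big\lceil\frac{c\ell}{A+1}\Big\rceil\ge0.$$
This holds for all $\ell\ge A^2$. So the set of solutions does not change if we add to the left side $d-2$ copies of $\lfloor\ell/A^2\rfloor=\ell-\lceil(A^2-1)\ell/A^2\rceil$. By (\ref{eq:SG}) we get $G(A,A+1)/c=\Se_\Gamma$, where $b_0=d-1$ and the fractions $\omega_i/\alpha_i$ are
$$\frac{A-c}A,\quad\frac c{A+1},\quad\frac{A^2-1}{A^2},\ \dots,\ \frac{A^2-1}{A^2}.$$
Here $e=-c/(A(A+1))-(d-2)/A^2<0$. These Seifert invariants are closed formulas in $A$ and $c$, so the second assertion follows from the first. The third follows from (\ref{eq:LN}), since $\gamma$ and $e$ are closed formulas in the Seifert invariants.
\end{proof}

\begin{theorem}\label{thm:ded}
For every generalized closed formula $F$ in two variables there are $\delta>0$ and infinitely many coprime pairs $(A,c)$ with $s(A,c)\ne0$ and $|F(A,c)/s(A,c)|\notin[c^{-\delta},c^\delta]$.
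\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:few} to $F(A(a,b,c),c)$. Choose $\mu$ with $N-2\mu\notin\Sigma$ and use Proposition \ref{prop:orders}(c).
\end{proof}

\subsection{Further remarks and a question}
Any theorem of this kind depends on a list of allowed operations, and ours cannot be enlarged at will. By Mazzanti \cite{Ma}, every Kalm\'ar elementary function is a finite composition of arithmetic operations, integer division and exponentiation. The function $f(a,b,c)$ is elementary, since it is defined by bounded searches. So the Main Theorem becomes false if variable exponents are allowed. It also becomes false if continued fractions of unbounded length are allowed, by \cite{Ro}. In particular, our results are compatible with the formulas of \cite{LN,BLN}. They show that the iterative part of those formulas cannot be replaced by a closed formula.

Radicals are covered only in the last stage of a formula. A final rounding does no harm in the Main Theorem, since it changes the value by a bounded amount. The proof does not cover formulas in which the integer part of an irrational radical is used in further operations, because Lemma \ref{lem:eval} has no analogue for $\lfloor n\sqrt2\rfloor$.

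Finally, the exponent $\delta$ in the Main Theorem depends on the formula. For pairwise coprime $a\asymp b\asymp c$ one has $a^{3/2}\lesssim f(a,b,c)\lesssim a^2$, so $a^{7/4}$ is always correct up to a factor $O(a^{1/4})$.

\begin{question}
Does the Main Theorem hold for $\nu=3$, with generators of comparable size, for every $\delta<1/4$?
\end{question}

\end{document}
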